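\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Supp}{Supp}

\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\block}{\par\bigskip\noindent\refstepcounter{para}\thepara.\ }

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Arbitrary polygraphs are presheaves\\ with symmetries and constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

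\begin{abstract}
S.~Henry proved that source-positive polygraphs form a presheaf category, on which the free $\infty$-category functor is familially representable. We determine what these two statements become when positivity is dropped. The category of all polygraphs is equivalent to a full subcategory of the presheaves on a directed category with finite automorphism groups. There is one object for each shape of generator, and the generators are the orbits. The subcategory is defined by a condition on stabilizers and by one finite disjunction of systems of equations for each shape. Arrows of free $\infty$-categories have a description of the same kind. On Henry's classes the groups and the equations are trivial. The proof rests on an explicit family of polynomials in the generators, which is a complete natural invariant of arrows.

We also prove the converse. Every category defined in this way over a countable directed category is obtained from the category of polygraphs by restriction to a set of shapes.
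\end{abstract}

\tableofcontents

\section*{Introduction}

A polygraph is a system of generators for a free strict $\infty$-category. It is tempting to treat polygraphs like semi-simplicial sets: every generator would have a shape, every shape a finite list of faces, and a polygraph would be a presheaf on the category of shapes. The Eckmann--Hilton argument rules this out from dimension $3$ on \cite{MZ,Cheng}. S.~Henry showed in \cite{Henry} that the picture is nevertheless correct for source-positive polygraphs, those in which no generator has an identity as its source. He also showed that on this class the set $X^*$ of arrows generated by $X$ is a disjoint union of sets $\Hom(\underline{c},X)$, for finite polygraphs $\underline{c}$ called polyplexes. This paper is about what is true with no hypothesis on the polygraphs.

\bigskip

Our main result is theorem \ref{Th_main}. It gives a directed category with finite automorphism groups $G_b$, having exactly one object for each shape $b$, and a fully faithful functor $N$ from \emph{all} polygraphs to presheaves on it. The generators of $X$ of shape $b$ are the orbits of $G_b$ on $NX(b)$. A presheaf comes from a polygraph if and only if it satisfies two conditions:
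\begin{itemize}
\item the faces of each element of shape $b$ satisfy a given finite disjunction of systems of equations, the \emph{constraint} of $b$;
\item an automorphism which fixes the boundary of an element fixes that element.
\end{itemize}
Moreover, for every polygraph $X$ there is a natural bijection
\[ X^*\simeq\coprod_{c}\Hom_{\Lcal_c}(A_c,NX)/H_c . \]
Here $c$ runs over the shapes of arrows, $A_c$ is a finite presheaf, $H_c$ is a finite group, and the subscript $\Lcal_c$ indicates a constraint. Over every class that is good in Henry's sense, the groups and constraints are trivial, and these descriptions reduce to his plexes and polyplexes.

The main step is theorem \ref{Th_poly}. It attaches to each arrow of a free $\infty$-category finitely many polynomials whose variables are the generators. These polynomials determine the arrow, and morphisms of polygraphs act on them by substitution.

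\bigskip

Our second result, theorem \ref{Th_converse}, shows that the first is optimal. Henry's classes correspond to sets of shapes that are closed under taking faces. More generally, any set $V$ of shapes defines a category $\Pb[V]$ of polygraphs, and theorem \ref{Th_main} applies to it. We prove that the categories $\Pb[V]$ are \emph{exactly} the categories of presheaves described above, over countable directed categories. Thus every finite group and every constraint occurs.

\bigskip

Section \ref{Sec_prelim} fixes the notation and recalls the results of Henry and Makkai that we need. Earlier work and the ideas of the proofs are discussed at the start of sections \ref{Sec_main} and \ref{Sec_converse}.

\section{Preliminaries on shapes and contents}\label{Sec_prelim}

\subsection{Polygraphs and their shapes}

\block\label{Conventions}
We keep the notation of \cite{Henry}. An $\infty$-category is always strict. It is a single set of arrows, with source and target operators $\pi_k^\pm$ and compositions $\#_k$, where $u\#_kv$ is defined when $\pi_k^+u=\pi_k^-v$. An arrow is identified with its identities, and it is a $k$-arrow if it is fixed by $\pi_k^\pm$. We will twice use a standard example. An abelian group with additive operators $\pi_k^\pm$, satisfying the axioms that involve only these operators, is an $\infty$-category for
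\[ a\#_kb=a+b-\pi_k^+a . \]

The generators of a polygraph $X$ are called \emph{cells}, and $|X|$ is the set of cells. Every arrow of the free $\infty$-category $X^*$ is a composite of cells. The $n$-arrows of $X^*$ are the arrows of $X_n^*$, where $X_n$ is the $n$-skeleton. ``Induction on arrows'' means induction on the dimension, and then on the length of an expression. Morphisms of polygraphs send cells to cells. We write $\Pb$ for the category of polygraphs and $\Pb_n$ for that of $n$-polygraphs.

For a set $S$, let $M(S)$ be the free commutative monoid on $S$, that is, the set of finite multisets, ordered by inclusion. Let $M_d(S)=S^d/\mathfrak{S}_d$ be the set of multisets of size $d$.

\block
The terminal polygraph $\Pb1$ has one $0$-cell, and one $(n+1)$-cell for each ordered pair of parallel $n$-arrows. It is countable. The \emph{shape} of a cell or of an arrow is its image in $\Pb1$ or in $(\Pb1)^*$. We write $X(b)$ for the set of cells of shape $b$, and $X^*(c)$ for the set of arrows of shape $c$.

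If $b$ is an $n$-cell of $\Pb1$, let $D_b(X)$ be the set of pairs of parallel $(n-1)$-arrows of shapes $\pi_{n-1}^-b$ and $\pi_{n-1}^+b$. For $n=0$ it is a singleton. It only depends on $X_{n-1}$, and source and target define a map $X(b)\to D_b(X)$.

\block\label{Henry_results}
An \emph{effective category} is a category with a functor to sets. Equivalences of effective categories are required to commute with these functors up to isomorphism. For $\Pb$ the functor is $X\mapsto|X|$, and for presheaves it is $P\mapsto\coprod_iP(i)$.

A \emph{class of polygraphs} $J$ consists of the polygraphs whose shapes lie in a given sub-polygraph $J1\subset\Pb1$. One writes $J_n=J\cap\Pb_n$. The class is \emph{good} if it is an effective presheaf category and $X\mapsto X^*$ is a coproduct of representable functors on $J$. The following results of \cite{Henry} are used only to compare our theorem with his.
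\begin{itemize}
\item If $J$ is an effective presheaf category and $b$ is an $n$-cell of $J1$, then $X\mapsto X(b)$ is represented on $J$ by a finite $n$-polygraph $\underline{b}$ with a single $n$-cell. These \emph{plexes} are the representable objects of $J$ (proposition 2.2.3).
\item If $J$ is good and $c\in(J1)^*$, then $X\mapsto X^*(c)$ is represented on $J$ by a finite polygraph, the \emph{polyplex} $\underline{c}$ (proposition 2.2.6).
\item If $J_n$ is good and $c\in(J_{n+1}1)^*$, then $X^*(c)\simeq\Hom(\underline{c},X)/G$ on $J_{n+1}$, for a finite polygraph $\underline{c}$ and a group $G$ of automorphisms of it (theorem 2.3.10 and corollary 2.3.12).
\item The class of source-positive polygraphs is good (theorem 2.4.8).
\end{itemize}

\subsection{The content of an arrow}

The material of this subsection is essentially due to M.~Makkai \cite{Makkai}, who introduced the content function. We include short proofs, since everything else depends on it.

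\block\label{Lem_mono}
A \emph{table} is a family $a=(a_k^\epsilon)$, indexed by $k\geqslant0$ and $\epsilon=\pm$, whose entries are all equal for $k$ large. The table $\pi_n^\epsilon a$ is obtained by replacing every entry of index $k\geqslant n$ by $a_n^\epsilon$. If $\pi_n^+a=\pi_n^-b$, the entries of index $k\leqslant n$ of a composite $a\#_nb$ are dictated by the axioms: they are $a_k^\epsilon$ for $k<n$, then $a_n^-$ and $b_n^+$.

\begin{lemma}
\begin{enumerate}
\item If $f:Y\to X$ is injective on cells, then $f^*:Y^*\to X^*$ is injective.
\item Let $g:S\to S'$ be surjective on cells. If $\psi:|S'|\to|T|$ is a function such that $\psi g$ is a morphism of polygraphs, then $\psi$ is a morphism of polygraphs.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider the tables with entries in $Y^*\sqcup\{\bot\}$ such that, whenever $a_k^\epsilon\neq\bot$, this entry is a $k$-arrow and $a_j^\eta=\pi_j^\eta a_k^\epsilon$ for all $j<k$ and both signs $\eta$. For $k>n$, define the entries of $a\#_nb$ to be $a_k^\epsilon\#_nb_k^\epsilon$, with $\bot$ absorbing. The axioms hold entry by entry, so we get an $\infty$-category $E$. The map $u\mapsto(\pi_k^\epsilon u)$ is an injective morphism $Y^*\to E$. It extends along $f^*$: send an $n$-cell of $X$ outside $Y$ to the table whose entries of index $k<n$ are given by its source and target, and whose other entries are $\bot$. So $f^*$ is injective.

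2. The function $\psi$ preserves dimensions. If it is a morphism on the $n$-skeleton and $x$ is an $(n+1)$-cell of $S$, then $\psi^*(\pi_n^\epsilon g(x))=(\psi g)^*(\pi_n^\epsilon x)=\pi_n^\epsilon\psi(g(x))$. So it is a morphism on the $(n+1)$-skeleton.
\end{proof}

From now on we regard $Y^*$ as a subset of $X^*$ when $Y$ is a sub-polygraph of $X$.

\block\label{Prop_content}
\begin{proposition}
There is a map $\mu:X^*\to M(|X|)$, natural in $X$, such that $\mu(x)=x$ for a $0$-cell, $\mu(x)=x+\mu(\pi_n^-x)+\mu(\pi_n^+x)$ for an $(n+1)$-cell, and
\[ \mu(u\#_kv)+\mu(\pi_k^+u)=\mu(u)+\mu(v),\qquad \mu(\pi_k^\epsilon u)\leqslant\mu(u). \]
The cells occurring in $\mu(u)$ form the smallest sub-polygraph $\Supp(u)$ such that $u\in\Supp(u)^*$. Each of these cells $x$ satisfies $\mu(x)\leqslant\mu(u)$.
\end{proposition}

\begin{proof}
By \ref{Conventions}, tables with entries in the free abelian group on $|X|$ form an $\infty$-category. Call a table increasing if $0\leqslant a_k^\epsilon\leqslant a_{k+1}^\eta$ for all $k,\epsilon,\eta$. Increasing tables are closed under the operators $\pi_n^\epsilon$. They are also closed under composition. Indeed, for $k>n$ the entry $a_k^\epsilon+b_k^\epsilon-a_n^+$ of $a\#_nb$ increases with $k$, and it is at least $a_k^\epsilon$ and at least $b_k^\epsilon$, because $a_n^+=b_n^-$ is below both.

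The formulas for cells therefore define, dimension after dimension, a morphism from $X^*$ to increasing tables, natural in $X$. Let $\mu(u)$ be the eventual entry of the table of $u$. The displayed formulas follow, and they imply
\[ \mu(u),\ \mu(v)\leqslant\mu(u\#_kv)\leqslant\mu(u)+\mu(v). \]
By induction on arrows, the cells occurring in $\mu(u)$ form a sub-polygraph whose free $\infty$-category contains $u$, and they satisfy $\mu(x)\leqslant\mu(u)$. This sub-polygraph is the smallest one by naturality of $\mu$.
\end{proof}

We call $\mu(u)$ the \emph{content} of $u$, and its size the \emph{weight} of $u$. The weight only depends on the shape. A morphism $f$ maps $\Supp(u)$ onto $\Supp(f^*u)$.

\block\label{Lem_finite}
\begin{lemma}
For each $c\in(\Pb1)^*$ there are, up to isomorphism, only finitely many pairs $(T,a)$ with $a\in T^*(c)$ and $T=\Supp(a)$.
\end{lemma}

\begin{proof}
An arrow which is not a cell can be written $u\#_kv$ where neither factor is a $k$-arrow: take a shortest expression. Then $\mu(v)$ contains a cell of dimension greater than $k$ and $\mu(\pi_k^-v)$ does not. So $u$ has smaller weight than $u\#_kv$, and likewise for $v$. By induction on $d$, a finite polygraph has finitely many arrows of weight at most $d$.

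Let $d$ be the weight of $c$. Then $T$ has at most $d$ cells, their dimensions are at most that of $c$, and their sources and targets have weight at most $d$. This leaves finitely many possibilities for each skeleton of $T$, and then for $a$.
\end{proof}

\subsection{Restriction to a set of shapes}

\block\label{Def_PV}
\begin{definition}
Let $V$ be any set of cells of $\Pb1$, and call the other cells \emph{hidden}. We denote by $\Pb[V]$ the full subcategory of polygraphs $X$ such that $X(b)\to D_b(X)$ is a bijection for every hidden $b$. It is an effective category for the functor $X\mapsto\coprod_{b\in V}X(b)$.
\end{definition}

The cells of hidden shape thus carry no information of their own. For presheaves on a directed category, the analogous construction gives the presheaves on the full subcategory $V$. If $V$ contains every shape, then $\Pb[V]=\Pb$.

\block\label{Rk_restriction}
Let $B\subset\Pb1$ be a sub-polygraph. By \ref{Prop_content}, the cells of $X$ with shape in $B$ form a sub-polygraph $X|_B$, and $X^*(c)=(X|_B)^*(c)$ for $c\in B^*$.

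Suppose $V\subset|B|$. Then $X\mapsto X|_B$ is an equivalence from $\Pb[V]$ to the category of polygraphs over $B$ which satisfy the condition of \ref{Def_PV} for the hidden cells of $B$. Indeed, the missing cells are recovered, dimension after dimension, as the elements of the sets $D_b(X)$. In particular, every class $J$ is equivalent to $\Pb[V]$ for $V=|J1|$.

\section{Polygraphs as presheaves}\label{Sec_main}

An $n$-polygraph is an $(n-1)$-polygraph $X$ together with a set over each $D_b(X)$. A.~Carboni and P.~T.~Johnstone \cite{CJ} showed that such a gluing construction preserves presheaf categories when the functors involved are representable. The functors $D_b$ are not representable in general, and there have been two ways around this. One is to restrict the shapes, as in \cite{Henry}. The other is to change the notion of higher category: see \cite{Batanin} for globular operads, \cite{DFMRV} for weak $\infty$-categories, \cite{FM} for precategories, and \cite{Moduli} for $(\infty,n)$-categories. We keep both the strict theory and all the shapes.

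The first thing to try is to allow symmetries, that is, functors $\Hom(A,-)/G$. These are the near-representable functors studied in \cite{GH}. Henry's theorem 2.3.10 shows that they suffice one dimension above a good class. They also suffice for Petri nets, whose embedding into $\Sigma$-nets in \cite{BGMS} is the prototype of lemma \ref{Lem_gluing}. They do not suffice for all polygraphs, because an arrow can have several non-isomorphic generic lifts, as S.~Forest observed in \cite{Forest}; see \ref{Ex_constraints}.

We prove instead that $X^*(c)$ is always a \emph{subfunctor} of such a functor. A polynomial with natural coefficients is a multiset of multisets of variables, so it is enough to encode arrows naturally and faithfully by polynomials. For this we count the maps from the support of an arrow to finitely many test objects, in the spirit of L.~Lov\'asz \cite{Lovasz}. A plain count is not natural, since some maps disappear when two cells $x,y$ are identified. We correct this by giving these maps a weight divisible by $x-y$, and Makkai's content supplies exponents that behave well under identifications. That such polynomials should exist was suggested by the theory of quotients of varieties by finite equivalence relations \cite{Kollar}, but the proof does not use it.

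\subsection{Polynomial invariants of arrows}

\block
Fix a shape $c\in(\Pb1)^*$, of weight $d$. A \emph{pattern} is a pair $(T,a)$ with $a\in T^*(c)$, $T=\Supp(a)$ and $|T|=\{1,\dots,r\}$ for some $r$. There are finitely many patterns by \ref{Lem_finite}.

Let $\Z[X]$ be the commutative polynomial ring whose variables are the cells of $X$. A morphism $f$ acts on it by the substitution $x\mapsto f(x)$. For $u\in X^*(c)$, we regard $\mu(u)=\sum m_x\,x$ as a linear polynomial. For each pattern $(T,a)$, put
\[ P_a(u)=\sum_{\phi}\ \prod_{x}x^{\,m_x\phi(x)}\prod_{\phi(x)\neq\phi(y)}(x-y)^{m_xm_y}\ \in\Z[X]. \]
The sum is over the morphisms $\phi:\Supp(u)\to T$ such that $\phi^*u=a$. The first product is over the cells of $\Supp(u)$, and the second is over ordered pairs of such cells.

\block\label{Th_poly}
\begin{theorem}
The maps $P_a:X^*(c)\to\Z[X]$ are natural in $X$. An arrow $u\in X^*(c)$ is determined by $\mu(u)$ and the polynomials $P_a(u)$.
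\end{theorem}

\begin{proof}
Let $f:X\to Y$ be a morphism and $v=f^*u$. Then $f$ restricts to a surjection $g:\Supp(u)\to\Supp(v)$ with $g^*u=v$. Substitution kills the term of $P_a(u)$ indexed by $\phi$ as soon as there are cells with $g(x)=g(y)$ and $\phi(x)\neq\phi(y)$. By \ref{Lem_mono}, the remaining $\phi$ are exactly the composites $\psi g$, where $\psi:\Supp(v)\to T$ is a morphism with $\psi^*v=a$. The multiplicity of a cell $x'$ in $\mu(v)$ is $\sum_{g(x)=x'}m_x$. Hence substitution turns the term indexed by $\psi g$ into the term of $P_a(v)$ indexed by $\psi$. This proves naturality.

Now suppose that $u,v\in X^*(c)$ have the same content and the same polynomials. They have the same support $S$. Number its cells by a bijection $\nu:|S|\to\{1,\dots,r\}$. Transport of structure gives a pattern $(T,a)$ for which $\nu:S\to T$ is an isomorphism and $\nu^*u=a$.

Every $\phi$ occurring in $P_a(u)$ or $P_a(v)$ is surjective on cells, hence bijective. So the second product is always the same non-zero polynomial $\Delta=\prod_{x\neq y}(x-y)^{m_xm_y}$. Since all $m_x$ are positive, the monomial $\prod x^{m_x\phi(x)}$ determines $\phi$. The monomial of $\nu$ occurs in $P_a(u)/\Delta$, hence in $P_a(v)/\Delta$. Therefore $\nu^*v=a=\nu^*u$, and $v=u$.
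\end{proof}

\block\label{Embedding}
Let us make the coefficients positive. Each $\phi$ above sends $\mu(u)$ to $\mu(a)=\sum n_t\,t$. So $P_a(u)$ is homogeneous of degree
\[ k_a=\sum_{t=1}^r t\,n_t+\sum_{t\neq t'}n_tn_{t'}, \]
which does not depend on $u$. Its coefficients are at most $C=d^d2^{d^2}$ in absolute value. Every monomial of degree $k_a$ in the cells of $\Supp(u)$ occurs in $\mu(u)^{k_a}$. Therefore
\[ Q_a(u)=P_a(u)+C\mu(u)^{k_a} \]
has coefficients in $\N$, and theorem \ref{Th_poly} holds with $Q_a$ in place of $P_a$.

For $q\in\N[\Pb1]$, let $W_q(X)$ be the set of polynomials in $\N[X]$ which become $q$ when each cell is replaced by its shape. If $q=\sum_je_j\prod_bb^{\,d_{jb}}$ with distinct monomials, then
\[ W_q(X)\simeq\prod_jM_{e_j}\Big(\prod_bM_{d_{jb}}X(b)\Big). \]
We have obtained a natural injection
\begin{equation}\label{Eq_embedding}
X^*(c)\hookrightarrow W_{\mu(c)}(X)\times\prod_aW_{Q_a(c)}(X).
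\end{equation}
Its target is built from the sets $X(b)$, for $b\in\Supp(c)$, by finite products and symmetric powers.

\subsection{Signatures and their models}

\block
Let $A$ be a finite presheaf, meaning that it has finitely many elements in total, and let a finite group $G$ act on it. A \emph{constraint} on $A$ is a non-empty $G$-stable set $\Kcal$ of congruences on $A$. We write $\Hom_\Kcal(A,P)$ for the set of maps $A\to P$ whose kernel contains at least one member of $\Kcal$. The group $G$ acts on this set on the right. The constraint is \emph{trivial} if it contains the equality relation.

\block\label{Def_signature}
Let $I$ be a small category whose objects have a degree in $\N$. Assume that every morphism is an automorphism or strictly raises the degree, and that every object is the target of finitely many morphisms. Let $G_i$ be the automorphism group of $i$. Let $\partial i$ be the presheaf of non-invertible morphisms to $i$, on which $G_i$ acts by composition. An element $x\in P(i)$ of a presheaf has a boundary $\partial x:\partial i\to P$.

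\begin{definition}
A \emph{signature} $\Sigma$ is such a category $I$ together with a constraint $\Kcal_i$ on each $\partial i$. A \emph{model} of $\Sigma$ is a presheaf $P$ on $I$ such that, for all $i$ and all $x\in P(i)$:
\begin{enumerate}
\item[(M1)] $\partial x\in\Hom_{\Kcal_i}(\partial i,P)$;
\item[(M2)] if $g\in G_i$ and $\partial x\circ g=\partial x$, then $xg=x$.
\end{enumerate}
The full subcategory $\Mod(\Sigma)$ of models is an effective category for the functor $P\mapsto\coprod_iP(i)/G_i$.
\end{definition}

A sub-presheaf of a model is a model. If all the groups and constraints are trivial, then $\Mod(\Sigma)$ is an effective presheaf category.

\block
\begin{definition}
A functor from $\Mod(\Sigma)$ to sets is \emph{quasi-representable} if it is isomorphic to $\Hom_\Kcal(A,-)/G$, for a finite presheaf $A$, a finite group $G$ acting on $A$, and a constraint $\Kcal$. We call $(A,G,\Kcal)$ a \emph{presentation} of the functor.
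\end{definition}

The presheaf $A$ need not be a model.

\block\label{Lem_closure}
A subfunctor $F\subset F'$ is \emph{closed} if, for every injective morphism of models $P\to P'$, the set $F(P)$ is the preimage of $F(P')$ in $F'(P)$.

\begin{lemma}
The functors $P\mapsto P(i)/G_i$ are quasi-representable. Finite products, symmetric powers $M_dF$, and non-empty closed subfunctors of quasi-representable functors are quasi-representable.
\end{lemma}

\begin{proof}
For the first claim, use the representable presheaf at $i$. For a product, use the disjoint union of the presheaves and the product of the groups, and impose the given constraint on each summand. For $M_dF$, do the same with $d$ copies of $A$ and the group $G\wr\mathfrak{S}_d$.

Let $F$ be a non-empty closed subfunctor of $\Hom_\Kcal(A,-)/G$. Let $\Kcal'$ be the set of kernels of the maps $f:A\to P$, with $P$ a model, whose class $[f]$ belongs to $F(P)$. It is non-empty and $G$-stable. Suppose that the kernel of $h:A\to P'$ contains the kernel of such an $f$. The image $Q$ of $f$ is a model, and by closedness the class of $A\to Q$ belongs to $F(Q)$. Since $h$ factors through $A\to Q$, we get $[h]\in F(P')$. Hence $F=\Hom_{\Kcal'}(A,-)/G$.
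\end{proof}

\block\label{Lem_gluing}
Given functors $F_i$ from a category $\Ecal$ to sets, the \emph{gluing} of $\Ecal$ along the $F_i$ is the category of objects $P\in\Ecal$ equipped with sets $S_i$ and maps $S_i\to F_i(P)$.

Let $\Sigma$ be a signature whose objects have degree less than $n$. Let $(F_i)$ be a family of quasi-representable functors on $\Mod(\Sigma)$, with presentations $(A_i,G_i,\Kcal_i)$. Define a signature $\Sigma'$ by adding, for each $i$, an object of degree $n$ with $\partial i=A_i$, automorphism group $G_i$ and constraint $\Kcal_i$. Every signature is built by a sequence of such extensions.

\begin{lemma}
The category $\Mod(\Sigma')$ is equivalent to the gluing of $\Mod(\Sigma)$ along the $F_i$. The equivalence is given by
\[ S_i=P(i)/G_i,\qquad P(i)=S_i\times_{F_i(P)}\Hom_{\Kcal_i}(A_i,P). \]
\end{lemma}

\begin{proof}
Let $P$ be a model of $\Sigma$ and $K_i=\Hom_{\Kcal_i}(A_i,P)$. An extension of $P$ satisfying (M1) consists of right $G_i$-sets $P(i)$ with equivariant maps $\partial:P(i)\to K_i$. The map
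\[ P(i)\to(P(i)/G_i)\times_{K_i/G_i}K_i,\qquad x\mapsto([x],\partial x) \]
is always surjective, and it is injective exactly when (M2) holds. Conversely, for any map $S_i\to K_i/G_i$, the $G_i$-set $S_i\times_{K_i/G_i}K_i$ satisfies (M2) and has $S_i$ as its set of orbits. Both constructions are functorial.
\end{proof}

\subsection{The representation theorem}

\block\label{Th_main}
\begin{theorem}
Let $V$ be any set of cells of $\Pb1$, for instance the set of all cells. There is a signature $\Sigma$ whose objects are the elements of $V$, graded by dimension, and an equivalence
\[ N:\Pb[V]\to\Mod(\Sigma) \]
with the following properties.
\begin{enumerate}
\item For $b\in V$ one has $X(b)\simeq NX(b)/G_b$, naturally in $X$.
\item For every $c\in(\Pb1)^*$ there is a presentation $(A_c,H_c,\Lcal_c)$ with
\[ X^*(c)\simeq\Hom_{\Lcal_c}(A_c,NX)/H_c, \]
naturally in $X$.
\end{enumerate}
When $\Pb[V]=\Pb$, one choice of these data also has the following property for all classes $J$ at once.
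\begin{enumerate}
\item[3.] If $J$ is an effective presheaf category, then the part of $\Sigma$ on the cells of $J1$ is the category of $J$-plexes, with trivial groups and constraints. If $J$ is good and $c\in(J1)^*$, then $A_c=N\underline{c}$, and $H_c$ and $\Lcal_c$ are trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Ecal_n$ be the category of $n$-polygraphs which satisfy the condition of \ref{Def_PV} for the hidden cells of dimension at most $n$. Let $\Ecal_{-1}$ be the terminal category, which is the category of models of the empty signature. We construct signatures $\Sigma_n$ and equivalences $N_n:\Ecal_n\to\Mod(\Sigma_n)$, each extending the previous one, such that property 1 holds in dimension at most $n$ and:
\begin{itemize}
\item[$(*)_n$] for every cell $b$ of $\Pb1$ of dimension at most $n$, hidden or not, the functor $X\mapsto X(b)$ is quasi-representable.
\end{itemize}

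Assume this done for $n-1$. Consider a morphism $Y\to X$ of $\Ecal_{n-1}$ corresponding to an injective morphism of models. It is injective on orbits, hence on the cells with shape in $V$. A cell of hidden shape is determined by its source and target. By \ref{Lem_mono} and induction on the dimension, $Y\to X$ is therefore injective on all cells, and $Y^*\to X^*$ is injective.

Let $c$ be an $(n-1)$-arrow of $(\Pb1)^*$. By $(*)_{n-1}$ and \ref{Lem_closure}, the target of \eqref{Eq_embedding} is quasi-representable. The subfunctor $X^*(c)$ is non-empty, since the $(n-1)$-skeleton of $\Pb1$ belongs to $\Ecal_{n-1}$. It is also closed: if $Y\subset X$ and the polynomials attached to $u\in X^*(c)$ only involve cells of $Y$, then $\Supp(u)\subset Y$, so $u\in Y^*$. By \ref{Lem_closure}, $X\mapsto X^*(c)$ is quasi-representable.

Now let $b$ be an $n$-cell of $\Pb1$. If $n=0$, then $D_b$ is the empty product. Otherwise $D_b(X)$ is the set of parallel pairs in $X^*(\pi_{n-1}^-b)\times X^*(\pi_{n-1}^+b)$. This subfunctor is non-empty, and it is closed because $Y^*\to X^*$ is injective. In both cases $D_b$ is quasi-representable.

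The category $\Ecal_n$ is equivalent to the gluing of $\Ecal_{n-1}$ along the $D_b$, for the $n$-cells $b\in V$. Choose presentations of these functors. Lemma \ref{Lem_gluing} gives $\Sigma_n$, $N_n$ and property 1, and hence $(*)_n$ for $b\in V$. A quasi-representable functor remains so after composition with the restriction $\Mod(\Sigma_n)\to\Mod(\Sigma_{n-1})$: extend its presheaf by empty sets. Since $X(b)\simeq D_b(X)$ for hidden $b$, this proves $(*)_n$.

The categories $\Pb[V]$ and $\Mod(\bigcup\Sigma_n)$ are the limits of the towers $(\Ecal_n)$ and $(\Mod(\Sigma_n))$. Isomorphisms lift along the restriction functors of both towers, so the $N_n$ assemble into an equivalence $N$. Since $X^*(c)$ only depends on a fixed skeleton of $X$, we have proved properties 1 and 2.

For property 3 we make our choices by the following rule. Whenever one of the functors $D_b$ or $X\mapsto X^*(c)$ is isomorphic to $\Hom(Y,-)/G$ for a finite polygraph $Y$, we present it by the finite presheaf $NY$, the group $G$ and the trivial constraint, taking $G$ trivial if possible.

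Let $J$ be an effective presheaf category and $b$ an $n$-cell of $J1$. We claim that $D_b$ is represented on $\Pb_{n-1}$ by the $(n-1)$-skeleton $Y$ of the plex $\underline{b}$. Both $D_b(X)$ and $\Hom(Y,X)$ only depend on $X|_{J1}$, so we may assume $X\in J_{n-1}$. Let $X'\in J$ be obtained by attaching one $n$-cell along each element of $D_b(X)$. Then, naturally in $X$,
\[ D_b(X)\simeq X'(b)\simeq\Hom(\underline{b},X')\simeq\Hom(Y,X). \]
By our rule, the group and the constraint of $b$ are trivial, and all faces of $b$ lie in $J1$. So $N$ identifies $J$ with the category of all presheaves on this part of $\Sigma$. By property 1 it sends $\underline{b}$ to the representable presheaf at $b$. Finally, if $J$ is good and $c\in(J1)^*$, then $X^*(c)=(X|_{J1})^*(c)\simeq\Hom(\underline{c},X)$ for every polygraph $X$, and the rule applies again.
\end{proof}

\block
By Henry's theorem, which we do not reprove, property 3 applies to source-positive polygraphs. With the same rule of choice, the constraint $\Lcal_c$ is trivial whenever the formula of \cite[theorem 2.3.10]{Henry} applies to $c$. So property 2 is the form that this formula takes when the hypothesis on $J_n$ is removed.

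\section{Every signature comes from polygraphs}\label{Sec_converse}

One might hope that the signatures arising from polygraphs are of a special kind. In this section we show that they are not: every countable signature is realized by a set of shapes.

We only need polygraphs whose free $\infty$-category is a free commutative monoid. They are described in \ref{Subsec_complexes} by linear data, related to the chain complexes of R.~Steiner \cite{Steiner} and to the algebraic view of Petri nets in \cite{MM}. In \ref{Subsec_spans} we use hidden cells to compute with these data. Boundaries are multisets, which provides symmetric powers, and the requirement that source and target be parallel provides equations. In \ref{Subsec_universal} we obtain disjunctions and quotients by finite groups from these two operations.

\subsection{Signed complexes}\label{Subsec_complexes}

\block
\begin{definition}
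A \emph{signed complex} $B$ is a set of cells, each with a dimension $n\geqslant2$, a sign $\pm$, and a boundary $\delta b$ which is an $(n-1)$-cycle in the following sense. An \emph{$n$-chain} is a multiset $w$ of $n$-cells. It splits as $w^++w^-$ according to signs. It is a \emph{cycle} if $\delta(w^+)=\delta(w^-)$, where $\delta$ is extended additively. Morphisms are functions preserving dimensions, signs and boundaries.
\end{definition}

The dimension is part of the data of a chain, even when the chain is zero. If $w$ is a cycle, then $w+v$ is a cycle if and only if $v$ is.

Let $X\to B$ be a morphism, and write $X(b)$ for the fibre over $b$. The chains of $X$ lying over $w=\sum d_b\,b$ form the set $X(w)=\prod_bM_{d_b}X(b)$. For a cycle $z$, let $Z_X(z)\subset X(z)$ be the subset of cycles.

Given a set $V$ of cells of $B$, call the other cells hidden. Let $\Ccal(B,V)$ be the category of signed complexes $X$ over $B$ such that $\delta:X(b)\to Z_X(\delta b)$ is a bijection for every hidden $b$. It is effective for $X\mapsto\coprod_{b\in V}X(b)$. As in \ref{Rk_restriction}, enlarging $B$ by hidden cells does not change this category, up to equivalence.

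\block\label{Lem_monoid}
In a polygraph with a single $0$-cell and no $1$-cell, the arrows form a commutative monoid under $\#_0$, by the Eckmann--Hilton argument. The operators $\pi_k^\epsilon$ are homomorphisms. We write $e(w)$ for the product of a multiset $w$ of cells.

\begin{lemma}
A signed complex $B$ defines a polygraph $\widehat B$ with one $0$-cell, no $1$-cell, and a cell $b:e((\delta b)^-)\to e((\delta b)^+)$ for each $b\in B$. The map $e:M(B)\to\widehat B^*$ is a bijection. The functor $X\mapsto\widehat X$ is an equivalence from signed complexes over $B$ to polygraphs over $\widehat B$ with exactly one $0$-cell.
\end{lemma}

\begin{proof}
On the free abelian group $\Z B$, define additive operators by $\pi_k^\epsilon b=b$ if $\dim b\leqslant k$, and $\pi_k^\epsilon b=\pi_k^\epsilon((\delta b)^\epsilon)$ otherwise. The cycle condition says that $(\delta b)^-$ and $(\delta b)^+$ have the same source and the same target. Hence these operators satisfy the globular axioms, and $\Z B$ is an $\infty$-category by \ref{Conventions}. By induction on the dimension, $\widehat B$ is well defined, $e$ commutes with the $\pi_k^\epsilon$, and there is a morphism $\widehat B^*\to\Z B$ sending each $b$ to $b$. This morphism sends $e(w)$ to $w$, so $e$ is injective.

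For surjectivity, we show that the image of $e$ is closed under $\#_k$ for $k\geqslant1$. Suppose that $e(h+l)$ and $e(h'+l')$ are $k$-composable, where $h,h'$ consist of cells of dimension greater than $k$, and $l,l'$ of cells of dimension at most $k$. Then
\[ \pi_k^+h+l=\pi_k^-h'+l'. \]
All cells of $\pi_k^+h$ have sign $+$, and all cells of $\pi_k^-h'$ have sign $-$. So there is a multiset $r$ with $l=\pi_k^-h'+r$ and $l'=\pi_k^+h+r$. The exchange and unit laws give
\[ e(h+\pi_k^-h'+r)\ \#_k\ e(\pi_k^+h+h'+r)=e(h+h'+r). \]

Finally, let $Y$ be a polygraph over $\widehat B$ with one $0$-cell, and give its cells the signs of their images. Suppose that $Y_n=\widehat X$ for a signed complex $X$. By the above, the pairs of parallel arrows lying over the source and target of an $(n+1)$-cell $b$ are exactly the pairs $(e(w^-),e(w^+))$ with $w\in Z_X(\delta b)$. This correspondence is bijective and natural in $X$. The last claim follows by induction on $n$.
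\end{proof}

\block\label{Prop_tags}
Distinct cells of $\widehat B$ may have the same shape. We separate them by adding hidden markers to their boundaries.

\begin{proposition}
Let $B$ be a countable signed complex without $2$-cells, and let $V\subset B$. Then $V$ can be identified with a set of cells of $\Pb1$ in such a way that $\Ccal(B,V)\simeq\Pb[V]$ as effective categories.
\end{proposition}

\begin{proof}
In any signed complex, put $\bar\delta b=\pm\delta b$ according to the sign of $b$. Then $\bar\delta^2=0$, and a chain is a cycle exactly when $\bar\delta$ kills it.

Let $T$ be the signed complex with a $2$-cell $\tau$ of sign $+$ and, for each $n\geqslant3$, two $n$-cells $p_n$ and $q_n$ of signs $+$ and $-$, where
\[ \zeta_2=\tau,\qquad\zeta_n=2p_n+q_n,\qquad\delta p_{n+1}=\zeta_n,\qquad\delta q_{n+1}=2\zeta_n . \]
In degree $n$, the kernel of $\bar\delta$ on $\Z T$ is generated by $\zeta_n=\bar\delta p_{n+1}$. So $\Z T$ is acyclic.

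We define a signed complex $B'=B\sqcup T$, containing $T$, by putting $\delta'b=\delta b+\kappa(b)$ for $b\in B$, where $\kappa(b)$ is a chain of $T$. Suppose this done below dimension $n$, and let $b$ be an $n$-cell of $B$. The element $\bar\delta'(\delta b)$ lies in $\Z T$ and is killed by $\bar\delta'$. So it equals $-\bar\delta\kappa(b)$ for some $\kappa(b)\in\Z T$ of degree $n-1$. We may add any multiple of $\zeta_{n-1}$ to $\kappa(b)$. As $B$ is countable, we can thus arrange that the $\kappa(b)$ have non-negative coefficients, are pairwise distinct, and differ from $\zeta_{n-1}$ and $2\zeta_{n-1}$. Then each $\delta'b$ is a cycle, and distinct $n$-cells of $B'$ have distinct boundaries.

By \ref{Lem_mono}, \ref{Lem_monoid} and induction on the dimension, $\widehat{B'}\to\Pb1$ is injective on cells. The $0$-cell is hidden, so \ref{Rk_restriction} and \ref{Lem_monoid} give $\Pb[V]\simeq\Ccal(B',V)$.

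An object of $\Ccal(B',V)$ has exactly one cell over each cell of $T$. For a chain over $\delta'b$, the part of the cycle condition lying over $T$ therefore holds automatically, because it holds in $B'$. So deleting the cells over $T$ is an equivalence $\Ccal(B',V)\simeq\Ccal(B,V)$.
\end{proof}

\subsection{Definable spans}\label{Subsec_spans}

\block
From now on all cycles have dimension at least $2$. Call $(B,V)$ \emph{rich} if $B$ has no $2$-cell and, for every $n$-cycle $z$, there are infinitely many hidden $(n+1)$-cells of each sign with boundary $z$. A countable complex without $2$-cells can be made rich by adding countably many hidden cells, dimension after dimension.

We fix a rich pair. All functors go from $\Ccal(B,V)$ to sets, and $Z(z)$ denotes the functor $X\mapsto Z_X(z)$. Two hidden cells $a,a'$ of the same dimension are \emph{twins} if $\delta a=\delta a'$. We then identify $X(a)$ with $X(a')$ through $Z_X(\delta a)$. If the twins have opposite signs, $a+a'$ is a cycle and $Z_X(a+a')$ is the graph of this identification.

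\block\label{Lem_wiring}
\begin{lemma}
Let $m$ be an $(\ell+1)$-chain whose cells have sign $+$. Let $(a_j,a_j')$ be finitely many disjoint pairs of $\ell$-dimensional twins of opposite signs, such that $a_j$ and $a_j'$ have the same multiplicity $d_j$ in $\delta m$. Then there is a chain $m'$ of hidden cells of sign $-$ such that $m+m'$ is a cycle and the projection $Z_X(m+m')\to X(m)$ is injective. Its image consists of the $\tilde m$ such that, for each $j$, the components of $\delta\tilde m$ in $M_{d_j}X(a_j)$ and $M_{d_j}X(a_j')$ agree.
\end{lemma}

We say that $m+m'$ is obtained from $m$ by \emph{wiring} each $a_j$ to $a_j'$.

\begin{proof}
Write $\delta m=\sum d_j(a_j+a_j')+v$. Then $v$ is a cycle containing none of the $a_j,a_j'$. Choose distinct hidden cells $x_j$ and $k$ of sign $-$ with $\delta x_j=a_j+a_j'$ and $\delta k=v$. Put $m'=\sum d_jx_j+k$, so that $\delta m'=\delta m$.

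A chain over $m+m'$ consists of $\tilde m\in X(m)$, multisets $\tilde x_j\in M_{d_j}X(x_j)$ and a cell $\tilde k\in X(k)$. We have $X(x_j)\simeq X(a_j)\simeq X(a_j')$. The chain is a cycle if and only if each $\tilde x_j$ equals both components in the statement, and $\delta\tilde k$ is the component $\tilde v$ of $\delta\tilde m$ over $v$. When the first condition holds, $\delta\tilde m=\sum\delta\tilde x_j+\tilde v$, so $\tilde v$ is a cycle. There is then exactly one possible $\tilde k$.
\end{proof}

\block
A \emph{tower} over an $n$-cycle $z$ is a family of hidden cells $t_\ell^\pm$, for $\ell>n$, of dimension $\ell$ and sign $\pm$, with
\[ \delta t_{n+1}^\pm=z,\qquad\delta t_{\ell+1}^\pm=t_\ell^++t_\ell^- . \]
Taking boundaries identifies all the sets $X(t_\ell^\pm)$ with $Z_X(z)$. By richness, there is always a tower over $z$ avoiding finitely many given towers and cells. We call cells and towers chosen in this way \emph{fresh}.

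A \emph{span} is a functor $R$ with a finite family of natural transformations $\rho_i:R\to M_{d_i}Z(z_i)$, its \emph{legs}. The cycles $z_i$ and the integers $d_i\geqslant1$ are part of the data. A leg is \emph{simple} if $d_i=1$.

\begin{definition}
Let $t_i$ be pairwise disjoint towers over the $z_i$. A \emph{realization} of the span on these towers, at level $\ell$, consists of:
\begin{itemize}
\item an $\ell$-cycle $y$ made of hidden cells, with an isomorphism $R\simeq Z(y)$;
\item distinct cells $a_i$, all of the same sign, where $a_i$ is a twin of $t_{i,\ell}^+$ (possibly equal to it) and has multiplicity $d_i$ in $y$.
\end{itemize}
We require that $\rho_i$ correspond to the projection $Z_X(y)\to M_{d_i}X(a_i)\simeq M_{d_i}Z_X(z_i)$. A span is \emph{definable} if it has a realization.
\end{definition}

Replacing the cells of $y$ by distinct fresh twins gives another realization, provided that we keep all the signs or reverse them all. We call this \emph{renaming}. Forgetting some legs of a definable span leaves it definable.

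\block\label{Prop_spans}
\begin{proposition}
The following spans are definable.
\begin{enumerate}
\item (Diagonal.) The functor $Z(z)$, with $k\geqslant1$ identity legs.
\item (Sum.) The functor $Z(z)^d$, with its $d$ projections and the map to $M_dZ(z)$.
\item (Power.) For $R$ definable and $p\geqslant1$, the functor $M_pR$, with the legs $M_pR\to M_{pd_i}Z(z_i)$ obtained by adding the values of $\rho_i$.
\item (Tabulation.) For $R$ definable, the same span with an additional simple leg which is an isomorphism $R\simeq Z(y)$, for a suitable cycle $y$.
\item (Contraction.) Let $R,R'$ be definable, and match some legs of $R$ bijectively with legs of $R'$ having the same $z_i$ and $d_i$. Then take the subfunctor of $R\times R'$ on which matched legs agree, with all the unmatched legs.
\end{enumerate}
\end{proposition}

\begin{proof}
Each realization comes from lemma \ref{Lem_wiring}, applied to a chain $m$ of hidden cells of sign $+$. The cells carrying the new legs are always the tower cells occurring in $m$. Any given realization is first renamed so as to avoid all the towers in use.

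1. Let $n=\dim z$, and let $t_1,\dots,t_k$ be any disjoint towers over $z$. Take $m=\sum t_{i,n+2}^+$, so that $X(m)\simeq Z_X(z)^k$. Wire $t_{i,n+1}^+$ to $t_{i+1,n+1}^-$ for $i<k$. This forces the $k$ components to be equal.

2. Take disjoint towers $t_0,\dots,t_d$ over $z$. Take fresh hidden cells $c_1,\dots,c_d$ of sign $+$ and $c$ of sign $-$, all with boundary $z$, and hidden cells $r_i$ with $\delta r_i=c_i+c$. Put
\[ m=\sum_{i=1}^d\big(r_i+t_{i,n+2}^+\big)+d\,t_{0,n+2}^+ . \]
Wire $c_i$ to $t_{i,n+1}^-$ for each $i\geqslant1$, and wire $c$ to $t_{0,n+1}^+$; the last two cells both have multiplicity $d$. The cells over the $r_i$ give $d$ arbitrary elements of $Z_X(z)$. The wiring copies them to $t_1,\dots,t_d$ and copies their sum to $t_0$.

3. Let $y$ realize $R$ at level $\ell$, and let $r$ be a fresh hidden cell with $\delta r=y$. Take $m=p\,r+\sum pd_i\,t_{i,\ell+1}^+$. Wire each $a_i$ to whichever of $t_{i,\ell}^\pm$ has the opposite sign. We have $X(p\,r)\simeq M_pR(X)$, and the wiring makes the other components equal to the required legs.

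4. Repeat the construction of 3 with $p=1$, taking for $r$ the cell $t_{0,\ell+1}^+$ of a fresh tower $t_0$ over $y$. This cell carries the additional leg.

5. Assume first that $R$ and $R'$ are realized by $y$ and $y'$ at the same level $\ell$, that matched legs use the same tower, and that the towers are otherwise disjoint. Rename so that $y$ and $y'$ have no cell in common, the cells $a_i$ of $y$ have sign $+$, and those of $y'$ have sign $-$. Take fresh hidden cells $r,r'$ with boundaries $y,y'$, and put
\[ m=r+r'+\sum_{i\text{ unmatched}}d_i\,t_{i,\ell+1}^+ . \]
Wire the cells of matched legs to each other, and wire each remaining $a_i$ as in 3. This realizes the contraction at level $\ell+1$, on the towers of the unmatched legs.

To remove the assumption, it suffices to show that a definable span can be realized on any family of disjoint towers, at every large enough level. The case just treated, with $R'$ the terminal functor and $y'=0$, raises the level by one without changing the towers. Next, let $t'$ be a tower over $z_i$, disjoint from those in use. The constructions of 1 and 3 realize $M_{d_i}Z(z_i)$, with two identity legs, on $t_i$ and $t'$. After raising the levels, contraction with this span replaces $t_i$ by $t'$. So we can replace the towers one at a time, first by fresh ones and then by the desired ones.
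\end{proof}

\block\label{Principle}
Contraction with diagonals allows one to duplicate a simple leg, or to require that two simple legs be equal. We therefore have the following principle. Given finitely many definable spans, impose on their product finitely many equations between simple legs with the same cycle. The resulting functor, equipped with any finite family of the simple legs, is a definable span.

\subsection{The universality theorem}\label{Subsec_universal}

\block\label{Prop_D}
A natural transformation $f:Z(z)\to Z(z')$ is \emph{definable} if its graph, the span $Z(z)$ with legs $\mathrm{id}$ and $f$, is definable. By \ref{Prop_spans} and \ref{Principle}, cycles and definable maps form a category $\Dcal$. We say that a functor is an object of $\Dcal$ when it has been identified with $Z(z)$ for a specified cycle $z$.

\begin{proposition}
\begin{enumerate}
\item Let $f:A\to A'$ be a natural transformation between objects of $\Dcal$, and let $(p_j)$ be a finite, jointly injective family of definable maps out of $A'$. If every $p_jf$ is definable, so is $f$.
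\item The limit, computed in functors, of a finite diagram in $\Dcal$ is an object of $\Dcal$ with definable projections.
\item If $A$ is an object of $\Dcal$, so is $M_dA$. If $f$ is definable, so is $M_df$. If $f_1,\dots,f_d:A'\to A$ are definable, so is $f_1+\dots+f_d:A'\to M_dA$.
\item Let $f_j^0,f_j^1:A\to C_j$ be definable, for $1\leqslant j\leqslant r$ with $r\geqslant1$. The union of the $r$ equalizers is an object of $\Dcal$, with definable inclusion in $A$.
\item If a finite group $G$ acts on an object $K$ by definable maps, then $K/G$ is an object of $\Dcal$, and $K\to K/G$ is definable.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The graph of $f$ is defined by the equations $(p_jf)(x)=p_j(x')$. Apply \ref{Principle}.

2. By \ref{Principle}, the limit with its projections is a definable span. Tabulate it.

3. Let $A=Z(z)$. Tabulating the $d$-th power of the diagonal with one leg gives a cycle $y$ and a definable span with two invertible legs, to $M_dZ(z)$ and to $Z(y)$. We use it to identify $M_dA$ with $Z(y)$. Contraction with this span converts a leg with values in $M_dZ(z)$ into a simple leg with values in $Z(y)$. Converting both legs of the $d$-th power of the graph of $f$ gives the graph of $M_df$. For the last claim, convert the last leg of the sum span and apply \ref{Principle}.

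4. For $\eta\in\{0,1\}^r$, the map $f^\eta=(f_j^{\eta_j})_j$ from $A$ to $C=\prod C_j$ is definable by 1 and 2. In the free abelian group $\Z C(X)=\bigotimes_j\Z C_j(X)$ we have
\[ \sum_{\sum\eta_j\text{ even}}f^\eta(x)-\sum_{\sum\eta_j\text{ odd}}f^\eta(x)=\bigotimes_j\big(f_j^0(x)-f_j^1(x)\big). \]
This vanishes if and only if one of the factors does. So the union is the equalizer of two maps $A\to M_{2^{r-1}}C$, which are definable by 3.

5. Let $g$ be the order of $G$. The map $\sigma:K\to M_gK$ given by $\sigma(x)=\sum_{h\in G}xh$ is definable, and it identifies $K/G$ with its image. A multiset $m\in M_gK(X)$ lies in this image if and only if $\sigma(x)=m$ for every element $x$ of $m$. So the image is the equalizer of two definable maps $M_gK\to M_gM_gK$, namely $M_g\sigma$ and the map sending $m$ to the multiset consisting of $g$ copies of $m$. The quotient map is definable by 1.
\end{proof}

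\block\label{Th_converse}
\begin{theorem}
An effective category is equivalent to $\Pb[V]$ for some set $V$ of cells of $\Pb1$ if and only if it is equivalent to the category of models of a countable signature.
\end{theorem}

\begin{proof}
One direction is theorem \ref{Th_main}. For the other, let $\Sigma$ be a countable signature, and let $\Sigma_{<n}$ be its part of degree less than $n$. We construct an increasing sequence of countable rich pairs $(B^n,V^n)$ and effective equivalences
\[ \Phi_n:\Ccal(B^n,V^n)\to\Mod(\Sigma_{<n}), \]
each extending the previous one. We require that the functors $X\mapsto\Phi_nX(j)$ be objects of $\Dcal$, and that the maps between them induced by the morphisms of $\Sigma_{<n}$ be definable. For $n=0$, take any countable rich complex all of whose cells are hidden.

Assume $\Phi_n$ constructed, and let $i$ be an object of degree $n$. We apply proposition \ref{Prop_D}. The functor $\Hom(\partial i,\Phi_nX)$ is a finite limit of the $\Phi_nX(j)$, whose projections are the evaluations at the elements of $\partial i$. So it is an object of $\Dcal$. The maps whose kernel contains a given congruence form the equalizer of two definable maps to a finite product. By point 4,
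\[ K_i(X)=\Hom_{\Kcal_i}(\partial i,\Phi_nX) \]
is an object of $\Dcal$ with definable evaluations. The group $G_i$ permutes the evaluations, so by point 1 it acts by definable maps. By point 5 there is a cycle $z_i$ with $Z(z_i)\simeq K_i/G_i$, for which the quotient map is definable.

For each such $i$, add to $B^n$ and to $V^n$ a new cell $b_i$ of sign $-$ with $\delta b_i=z_i$. Then add hidden cells to obtain a countable rich pair $(B^{n+1},V^{n+1})$. The category $\Ccal(B^{n+1},V^{n+1})$ is equivalent to the gluing of $\Ccal(B^n,V^n)$ along the functors $K_i/G_i$. Lemma \ref{Lem_gluing} gives the effective equivalence $\Phi_{n+1}$, with
\begin{equation}\label{Eq_pullback}
\Phi_{n+1}X(i)=X(b_i)\times_{Z_X(z_i)}K_i(X).
\end{equation}

It remains to check definability. Realizations in $B^n$ are still realizations in $B^{n+1}$. Let $\ell=\dim b_i$ and let $t$ be a tower over $z_i$. Choose fresh hidden cells $a$ and $r$ of sign $+$ with $\delta a=z_i$ and $\delta r=a+b_i$. Then $X(r)\simeq Z_X(a+b_i)\simeq X(b_i)$. Wiring $a$ to $t_\ell^-$ in the chain $r+t_{\ell+1}^+$ realizes the span $\delta:X(b_i)\to Z_X(z_i)$. After tabulation, $X\mapsto X(b_i)$ is an object of $\Dcal$ and $\delta$ is definable. So the pullback \eqref{Eq_pullback} is an object of $\Dcal$. Its face maps are composites of definable maps, and the action of $G_i$ is definable by point 1 of \ref{Prop_D}. This completes the induction.

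Let $B$ and $V$ be the unions of the $B^n$ and the $V^n$. Passing to the limit as in \ref{Th_main} gives $\Mod(\Sigma)\simeq\Ccal(B,V)$. We conclude by proposition \ref{Prop_tags}.
\end{proof}

\subsection{Examples and closing remarks}

\block
Take a signature with two objects, given by a subgroup $G\subset\mathfrak{S}_k$ and a constraint $\Kcal$ on $\{1,\dots,k\}$. Its models are hypergraphs in which the boundary of an edge is a $k$-tuple of vertices satisfying $\Kcal$, taken up to $G$. Examples are cyclically ordered triples, or ordered triples with at least two equal entries. By theorem \ref{Th_converse}, each of these categories is $\Pb[V]$ for a set $V$ of two shapes.

At the other extreme, the proof applies to the signature of $\Pb$ itself. So $\Pb$ is equivalent to a category $\Ccal(B,V)$, which only involves polygraphs whose free $\infty$-categories are free commutative monoids.

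\block
The groups cannot be avoided from dimension $3$ on; this is the phenomenon behind \cite{MZ,Cheng}. If all the groups of a signature are trivial, an automorphism of a model which fixes an element also fixes the submodel it generates. Now take the polygraph with one $0$-cell $*$, two $2$-cells $\alpha,\beta$ from $*$ to $*$, and a $3$-cell $x:\alpha\#_0\beta\to*$. It is the support of $x$, and exchanging $\alpha$ and $\beta$ is a non-trivial automorphism fixing $x$.

\block\label{Ex_constraints}
The constraints cannot be avoided from dimension $4$ on, whatever groups are used. Suppose that $\Pb_4$, or $\Pb$, were effectively equivalent to $\Mod(\Sigma)$ with trivial constraints. Looking at the terminal object, the objects of $\Sigma$ correspond to shapes. By imposing (M2) repeatedly, each representable presheaf acquires a universal quotient which is a model. So for each shape $b$ there would be a cell $u$, in some polygraph, of which every cell of shape $b$ is an image. Then $\Supp(u)$ maps onto the support of every cell of shape $b$.

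Consider the signed complex with a $2$-cell $\tau$, two $3$-cells $p,q$ of signs $+,-$, and a $4$-cell $b$, where
\[ \delta p=2\tau,\qquad\delta q=3\tau,\qquad\delta b=3p+2q . \]
It defines a sub-polygraph of $\Pb1$. The support of a cell of shape $b$ has no $1$-cell, so by induction on arrows it has a single $0$-cell. By \ref{Lem_monoid}, it has at most three cells $p_i$ over $p$, two cells $q_j$ over $q$, and six $2$-cells. These bounds are attained when each of six $2$-cells occurs in one $\delta p_i$ and one $\delta q_j$. The numbers of $2$-cells shared by $q_j$ and $p_i$ can then be given by either of the matrices
\[ \begin{pmatrix}1&1&1\\1&1&1\end{pmatrix},\qquad\begin{pmatrix}2&1&0\\0&1&2\end{pmatrix}. \]
By counting cells, $\Supp(u)$ would be isomorphic to both of the resulting polygraphs. They are not isomorphic to each other.

\block
Theorem \ref{Th_main} does not follow formally from the existence of supports and the finiteness statement \ref{Lem_finite}. The functor of non-empty subsets with at most three elements has both properties (compare \cite{SZ}), but it is not quasi-representable on sets. Otherwise, being non-constant, it would have a natural map to $M_k$ for some $k\geqslant1$. By symmetry this map sends $\{x,y,z\}$ to $\frac k3(x+y+z)$. Substituting $x$ or $y$ for $z$ then gives two different values for $\{x,y\}$. The multiplicities in Makkai's content are what excludes this behaviour for polygraphs.

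\block
The presentations coming from \ref{Embedding} are explicit but very large, and we do not claim that they are minimal. Nor do we claim that, outside good classes, the presheaves $A_c$ compose by pushouts as polyplexes do. It would be interesting to know the smallest degree of natural polynomials that separate the arrows of a given shape.

\end{document}
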